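# Trees with many leaves: one branching rule and a matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zehavi proved that $k$-Leaf Spanning Tree can be solved deterministically in time $O(3.188^k+n^{O(1)})$ and polynomial space, by an algorithm with 39 reduction and branching rules. We give a short proof of this theorem, with the slightly better base $3.133$. Our algorithm has one branching rule and finishes with a maximum matching. The only external result used is Edmonds' matching algorithm.

## 1. Introduction

The $k$-Leaf Spanning Tree problem asks whether an undirected $n$-vertex graph $G$ has a spanning tree with at least $k$ leaves.

**Previous results.** Kneis, Langer and Rossmanith [8] gave a simple algorithm with running time $4^kn^{O(1)}$. The base was lowered to $3.72$ by Daligault, Gutin, Kim and Yeo [2], to $3.4575$ by Binkele-Raible and Fernau [1], and to $3.188$ by Zehavi [9].

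Zehavi's algorithm is deterministic and uses polynomial space. Its analysis checks 39 rules against a "dependency claim", an invariant about branches that failed earlier in the search. Her bound is still the one quoted in [7], and we know of no simpler proof of it.

Following the subexponential SAT algorithms announced in October 2026, the preprint [10, §9.3] states a randomized $2^{o(k)}n^{O(1)}$-time algorithm for the problem. We do not compete with that line of work in asymptotic speed, and we use nothing from it. Our aim is an elementary proof of the deterministic, polynomial-space bound.

**What is new.** We give a self-contained proof of the following theorem, which contains the main theorem of [9].

**Theorem 1.** *$k$-Leaf Spanning Tree can be solved deterministically in time $O(3.133^k+n^{O(1)})$ and polynomial space.*

The search has a single branching rule, and no branch relies on the failure of another. As a by-product, since $3.133^{40}<10^{20}$, the algorithm has klam value 40, against 39 in [9]. (The klam value of an $f(k)n^{O(1)}$-time algorithm is the largest $k$ with $f(k)<10^{20}$.)

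**The idea.** We grow a tree from a root. The expensive case is a vertex with exactly two children. We postpone the outermost such branchings, those in which both children stay leaves, and recover them all at the end by a matching.

Now suppose that the search gives a vertex two children and expands neither of them. Then one of the children must carry a postponed branching, since otherwise the vertex itself would have been postponed. So this branch of the search can be credited with one extra leaf. That credit is the whole source of the speed-up.

**Credit.** Growing a tree and following paths until they branch comes from [8]. Zehavi [9] also works with a budget of $2k$ and also gains at pairs of sibling leaves, by a different argument. Matching is a standard way to finish a branching algorithm for Set Cover [6]. Fernandes and Lintzmayer [5] use it to choose two-child expansions in an approximation algorithm for acyclic digraphs.

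The only result we use without proof is that a maximum matching in a graph can be computed in deterministic polynomial time [3].

## 2. Probes and forks

We may assume that $G$ is simple and connected, that $n\ge3$, and that $2\le k\le n$. Fix a linear order on the vertices. For a vertex set $A$, let $N[A]$ consist of $A$ and all vertices adjacent to $A$, and let $N(A)=N[A]\setminus A$. We write $A+v$ and $A-v$ for adding and removing a vertex. A set is *connected* if it is nonempty and induces a connected subgraph.

A **solution** is a connected set $D$ with $|N(D)|\ge k$. The graph has a spanning tree with at least $k$ leaves if and only if it has a solution. Indeed, the internal vertices of such a tree form a solution. Conversely, given a solution $D$, take a spanning tree of $G[D]$ and attach the vertices of $N(D)$ as leaves. Then attach the remaining vertices one at a time, which never decreases the number of leaves.

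We may assume that no single vertex is a solution, since this is easy to test.

**Probes.** Let $I$ be connected and let $v\in N(I)$. Start with the sequence $P=(v)$. While $N(P)\setminus N[I]$ consists of exactly one vertex, append that vertex to $P$. When this stops, put $X=N(P)\setminus N[I]$, so that $|X|\ne1$.

We call $(P,X)$ the **probe of $v$ at $I$**. Its **stem** is $P$, its **tips** are the vertices of $X$, and its **body** is
$$W=N[P]\setminus N[I]=(P-v)\cup X .$$

By construction, $P$ is a path that meets $N[I]$ only in $v$. A vertex of $P$ other than the last has no neighbours outside $N[I]$ except those next to it on $P$. The set $I\cup P$ is connected, and
$$N(I\cup P)=(N(I)-v)\cup X,\qquad X\cap N[I]=\emptyset. \tag{1}$$

**Forks.** A **fork** is a probe with exactly two tips. A **packing** is a set of forks at $I$ with pairwise disjoint bodies.

Given a packing of $j$ forks, let $U$ be the union of $I$ and their stems. Then $U$ is connected, and $N(U)$ arises from $N(I)$ by removing the $j$ starting vertices and adding the $2j$ tips. Hence
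$$|N(U)|=|N(I)|+j. \tag{2}$$

A fork is **short** if its stem is a single vertex, and **long** otherwise. A fork at $I$ is **proper** if no vertex of its stem is a tip of a short fork at $I$. Let $\nu(I)$ be the maximum size of a packing of proper forks at $I$.

**Lemma 2.** *The number $\nu(I)$ can be computed in polynomial time.*

Packing short forks is exactly a matching problem on their pairs of tips. Section 5 extends this to long forks and proves the lemma.

## 3. The algorithm

A *state* is a triple $(I,Q,h)$, where $I$ is connected, $Q\subseteq N(I)$, and $h\ge0$ is an integer. Informally, $Q$ holds the vertices we have promised to expand, and $h$ counts the credited leaves. The *cost* of the state is
$$\mu=2|N(I)|+|Q|+2h .$$

> **Search$(I,Q,h)$**
>
> 1. If $Q=\emptyset$: accept if $|N(I)|+\nu(I)\ge k$, and otherwise return.
> 2. Let $(P,X)$ be the probe of $v=\min Q$ at $I$. Accept if $I\cup P$ is a solution. Return if $X=\emptyset$.
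> 3. Each $S\subseteq X$ defines a *child* state $(I\cup P,\ (Q-v)\cup S,\ h')$, where $h'=h+1$ if $|X|=2$ and $S=\emptyset$, and $h'=h$ otherwise. Call Search on every child of cost at most $2k$.

The algorithm calls Search on every *initial state* $(\{r\},Q,0)$ of cost at most $2k$, where $r$ is any vertex and $Q\subseteq N(r)$. It answers yes as soon as a call accepts, and no if none does.

By (2), the algorithm accepts only if a solution exists. Section 4 proves the converse.

**Running time.** Let $\alpha=1.77$, and give a state of cost $\mu$ the *weight* $\alpha^{-\mu}$. We claim that the children of a state together weigh no more than the state itself.

Put $d=|X|\ge 2$. By (1), the child defined by $S$ costs $2d+|S|-3+2(h'-h)$ more than its parent.

* If $d=2$, the four increases are $3,2,2,3$, and
$$2\alpha^{-2}+2\alpha^{-3}=5.54/5.545233<1 .$$
* If $d\ge3$, each increase is at least $d+|S|$, and
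$$\sum_{S\subseteq X}\alpha^{-d-|S|}=(\alpha^{-1}+\alpha^{-2})^d=(2.77/3.1329)^d<1 .$$

This proves the claim. It also shows that the cost always increases from parent to child.

The last inequality, with $N(r)$ in place of $X$, shows that the initial states with a given root $r$ weigh at most $1$ in total. So the calls at any one depth of the recursion weigh at most $n$ in total. Every call weighs at least $\alpha^{-2k}$, and there are at most $n$ depths because $I$ grows. Hence there are at most $n^2\alpha^{2k}=n^2\cdot3.1329^k$ calls.

The cost of a child depends on $S$ only through $|S|$. The children of cost at most $2k$ can therefore be listed size by size, with polynomial delay and space. The same holds for the initial states. By Lemma 2, the algorithm uses polynomial space and time $O(3.1329^kn^a)$ for some constant $a$.

If $n^a\le(3.133/3.1329)^k$, this time is $O(3.133^k)$. Otherwise $k=O(\log n)$, and the time is polynomial in $n$. This gives the bound in Theorem 1. (To keep the degree of the polynomial small, one may first apply the linear kernel of [4], as in [9]. The theorem does not need this.)

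## 4. The algorithm accepts every yes-instance

Let $D$ be any solution of minimum cardinality. Call a probe **final** (for $D$) if it is a fork and neither of its tips lies in $D$. These are the probes we postpone.

**Lemma 3.** *Let $I\subseteq D$ be connected. Let $(P,X)$ be the probe at $I$ of a vertex $v\in D\cap N(I)$, and let $W$ be its body.*

*(a) We have $P\subseteq D$ and $|X|\ge2$.*

*(b) If $(P,X)$ is final, then $|N(D)|=k$ and $W\cap N[D\setminus P]=\emptyset$.*

*(c) Suppose that $(P,X)$ is final, and let $(P',X')$ be the probe at $I$ of another vertex $v'\in D\cap N(I)$. Then the two bodies are disjoint, and $(P,X)$ is also the probe of $v$ at $I\cup P'$.*

*Proof.* Let $R$ be the longest initial segment of $P$ contained in $D$, and put $Y=N(R)\setminus N[I]$. If $R=P$, then $Y=X$. Otherwise $Y$ consists of the next vertex of $P$, which is not in $D$.

Suppose that $Y\cap D=\emptyset$, and put $D'=D\setminus R\supseteq I$. Every component of $G[D']$ contains a neighbour of $R$. That neighbour is not in $Y$, so it lies in $N[I]$, and the component contains $I$. Thus $D'$ is connected.

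Likewise, a vertex of $N(D)\setminus Y$ that is adjacent to $R$ is also adjacent to $I$. Hence $N(D')\supseteq(N(D)\setminus Y)+v$. Since $D'$ is too small to be a solution,
$$k-1\ \ge\ |N(D')|\ \ge\ |N(D)|-|Y|+1\ \ge\ k+1-|Y|. \tag{3}$$

(a) If (a) fails, then $Y\cap D=\emptyset$ and $|Y|\le1$. This contradicts (3).

(b) Here $R=P$ and $Y=X$, so (3) applies with $|Y|=2$ and holds with equality throughout. Thus $|N(D)|=k$ and $N(D')=(N(D)\setminus X)+v$. Neither this set nor $D'$ meets $W=(P-v)\cup X$.

(c) A stem meets $N[I]$ only in its first vertex, so $v'\notin P$ and $v\notin P'$. By (a), the path $P'$ lies in $D$. It starts in $D\setminus P$, and by (b) there is no edge from $D\setminus P$ to $P-v$. Hence $P'\subseteq D\setminus P$. By (b) again, its body $W'\subseteq N[P']$ is disjoint from $W$.

Finally, adding $P'$ to $I$ keeps $v$ in $N(I)$ and enlarges $N[I]$ only by $W'$. As $W'$ is disjoint from $N[P]\subseteq N[I]\cup W$, the probe of $v$ does not change. ∎

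**The core of $D$.** Choose $r\in D$ and put $I_0=\{r\}$. As long as some vertex of $D\cap N(I_i)$ has a non-final probe at $I_i$, let $v_i$ be the least such vertex, let $(P_i,X_i)$ be its probe, and put $I_{i+1}=I_i\cup P_i$.

By Lemma 3(a), all these sets lie in $D$. The process ends with a connected set $C=I_t$, which we call the *core*. Put $j=|D\cap N(C)|$.

**Lemma 4.** *We have $|N(D)|=|N(C)|+j$ and $\nu(C)\ge j$.*

*Proof.* The probes at $C$ of the $j$ vertices of $D\cap N(C)$ are final forks. By Lemma 3(c), they form a packing $\mathcal F$. The union $U$ of $C$ and their stems lies in $D$. The set $N(U)$ consists of $N(C)\setminus D$ and the tips, so it is disjoint from $D$. Since $D$ is connected, $U=D$, and (2) gives the first claim.

For the second claim, we show that every fork $(P,X)\in\mathcal F$ is proper. Let $v$ be its starting vertex. Suppose that a short fork at $C$ has stem $(w)$ and tips $p,b$, where $p\in P$. Then $p\ne v$, so $(P,X)$ is long and $w\ne v$. Hence $w\notin P$, and Lemma 3(b) gives $w\notin D$.

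If $b$ lies in the body of no other fork of $\mathcal F$, replace $(P,X)$ by the short fork. The result is a packing of $j$ forks with fewer stem vertices. By (2), it gives a solution smaller than $D$, a contradiction.

So $b$ lies in the body of another fork $(P',X')\in\mathcal F$. The set $D^*=D-v+w$ is connected, because $w$ joins the path $P-v$ to $C$. Every neighbour of $v$ outside $D$ lies in $N(C)$, so $N(D^*)\supseteq N(D)-w+v$. Thus $D^*$ is also a minimum solution, and $(P',X')$ is final for $D^*$. But $b$ is adjacent to $w\in D^*\setminus P'$. This contradicts Lemma 3(b) for $D^*$. ∎

**Lemma 5.** *The algorithm accepts.*

*Proof.* We show that one branch of the search follows the construction of the core. Put $Q_i=C\cap N(I_i)$. Let $h_i$ be the number of indices $l<i$ with $|X_l|=2$ and $X_l\cap C=\emptyset$. Consider the states $\sigma_i=(I_i,Q_i,h_i)$ for $0\le i\le t$. The state $\sigma_0$ is initial, and $Q_t=\emptyset$.

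Suppose that a vertex of $D\cap N(I_i)$ has a final probe at $I_i$. By Lemma 3(c) and induction, it lies in $N(I_l)$ and has the same probe for all $l\ge i$. In particular, it is not in $C$. So all vertices of $Q_i$ have non-final probes at $I_i$.

For $i<t$ we have $v_i\in Q_i$, and therefore $v_i=\min Q_i$. Also $|X_i|\ge2$ by Lemma 3(a), and $Q_{i+1}=(Q_i-v_i)\cup(X_i\cap C)$ by (1). Thus $\sigma_{i+1}$ is the child of $\sigma_i$ defined by $S=X_i\cap C$. Costs increase from parent to child. Hence, unless it has already accepted, the algorithm reaches every $\sigma_i$ of cost at most $2k$.

Next we justify the credit. If $l$ is counted by $h_t$, then $(P_l,X_l)$ is a fork that is not final. So one of its tips lies in $D$. This tip is adjacent to $P_l\subseteq C$ and is not in $C$, so it lies in $D\cap N(C)$. The sets $X_l\subseteq N[I_{l+1}]\setminus N[I_l]$ are pairwise disjoint. Therefore
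$$h_t\le j .$$

If $j\ge1$, Lemmas 3(b) and 4 give $|N(C)|+j=|N(D)|=k$. The cost of $\sigma_t$ is then $2|N(C)|+2h_t\le2k$. Since $\nu(C)\ge j$, Step 1 accepts at $\sigma_t$.

If $j=0$, then $C=D$ and $h_t=0$. Also $t\ge1$, since no single vertex is a solution. From $Q_t=\emptyset$ we get $Q_{t-1}=\{v_{t-1}\}$, and the minimality of $D$ gives $|N(I_{t-1})|\le k-1$. So $\sigma_{t-1}$ costs at most $2k-1$. Since $I_{t-1}\cup P_{t-1}=D$, Step 2 accepts at $\sigma_{t-1}$. ∎

## 5. Packing forks by matching

*Proof of Lemma 2.* List the proper forks at $I$; there are at most $n$. Their bodies lie in the graph $H=G-N[I]$. Discard every fork whose body strictly contains the body of another listed fork. This does not change the maximum size of a packing.

For a long fork with stem $(v,p_1,\dots,p_m)$, call $c=p_m$ its *centre* and $T=\{p_1,\dots,p_{m-1}\}$ its *tail*. Its body is $N_H[T+c]=T\cup N_H[c]$. Tail vertices have degree at most 2 in $H$. If $T\neq\emptyset$, then $N_H(T)=\{c\}$ and $c$ has degree 3 in $H$.

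**Removing the tails.** We claim that if the body of a remaining fork $F'$ meets the tail $T$ of a remaining fork $F$ with centre $c$, then $F'$ also has centre $c$.

Since $F$ is proper, $F'$ is long, say with tail $T'$ and centre $c'$. Its body $N_H[T'+c']$ meets $T$, so the path $T'+c'$ meets $N_H[T]=T+c$. If this path avoided $c$, it would lie in $T$. The body of $F'$ would then lie in $T+c$, and $F$ would have been discarded. So the path contains $c$. As $c$ has degree 3, we get $c=c'$, which proves the claim.

It follows that forks with the same centre overlap each other and overlap exactly the same other forks. So we keep only one fork for each centre. Each tail then meets no other body, and we delete the tails of the kept forks from $H$ and from the bodies.

Let $Z$ be the set of centres. Every $c\in Z$ now has degree 2 in $H$, and the body of its fork is the triple $N_H[c]$. The bodies of the short forks are pairs, and they avoid $Z$ by properness.

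**The matching.** Each component $K$ of $H[Z]$ is either a cycle with $N_H(K)=\emptyset$, or a path with at most two outside neighbours, attached at its ends. These neighbours are not in $Z$.

For $A\subseteq N_H(K)$, the maximum number of disjoint triples $N_H[c]\subseteq K\cup A$ with $c\in K$ is
$$\lfloor(|K|+|A|)/3\rfloor .$$
The upper bound follows by counting vertices. To attain it, take a path through all of $K\cup A$ that has the vertices of $A$ at its ends, and cut it into consecutive triples.

Thus $K$ supplies $\lfloor|K|/3\rfloor$ forks without using any vertex outside $Z$, and it can supply at most one more. It can supply the extra fork exactly when $|K|\equiv1\pmod 3$ and it is given two neighbours, or $|K|\equiv2\pmod3$ and it is given at least one.

Build a graph $M$ from the vertex set $V(H)\setminus Z$ as follows.

* For each short fork, join its two tips.
* For each $K$ with $|K|\equiv1\pmod3$ and two distinct neighbours, join these neighbours.
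* For each $K$ with $|K|\equiv2\pmod3$, add a new vertex and join it to the neighbours of $K$.

Every packing gives a matching of $M$, with one edge for each short fork it uses and one edge for each component that supplies an extra fork. Conversely, a matching of $M$ allots disjoint sets of vertices to short forks and components, and each of its edges yields one short fork or one extra fork. Hence
$$\nu(I)=\sum_K\lfloor|K|/3\rfloor+(\text{size of a maximum matching of }M).$$
This can be computed in polynomial time by [3]. ∎

Section 3 and Lemma 5 show that the algorithm is correct, and Section 3 bounds its time and space. This proves Theorem 1.

## References

1. D. Binkele-Raible and H. Fernau. A parameterized measure-and-conquer analysis for finding a $k$-leaf spanning tree in an undirected graph. *Discrete Math. Theor. Comput. Sci.* 16(1) (2014), 179–200.
2. J. Daligault, G. Gutin, E. J. Kim and A. Yeo. FPT algorithms and kernels for the directed $k$-leaf problem. *J. Comput. Syst. Sci.* 76 (2010), 144–152.
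3. J. Edmonds. Paths, trees, and flowers. *Canad. J. Math.* 17 (1965), 449–467.
4. V. Estivill-Castro, M. R. Fellows, M. A. Langston and F. A. Rosamond. FPT is P-time extremal structure I. *Proc. ACiD 2005*, 1–41.
5. C. G. Fernandes and C. N. Lintzmayer. Leafy spanning arborescences in DAGs. arXiv:2007.07660 (2020).
6. F. V. Fomin, F. Grandoni and D. Kratsch. A measure & conquer approach for the analysis of exact algorithms. *J. ACM* 56(5) (2009), Article 25.
7. S. Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774 (2026).
8. J. Kneis, A. Langer and P. Rossmanith. A new algorithm for finding trees with many leaves. *Algorithmica* 61 (2011), 882–897.
9. M. Zehavi. The $k$-leaf spanning tree problem admits a klam value of 39. *European J. Combin.* 68 (2018), 175–203. arXiv:1502.07725.
10. *After ETH: Foundations of Subexponential Parameterized Algorithms.* arXiv:2612.03668 (2026).
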